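\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Diamond$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Circle packings of largest area in a triangle are triangulated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malfatti's marble problem asks for $n$ non-overlapping circles of largest
total area in a given triangle. We show that, for every $n$ and every
triangle, the contact graph of every solution is a triangulation. A sum of
squares identity then expresses the optimal area as the largest of finitely
many values of convex programs. These results give a short solution for three
circles. They also prove Melissen's conjecture, that the greedy packing is
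optimal, for four circles in any triangle and for any number of circles in a
sufficiently thin triangle.
\end{abstract}

\section{Introduction}

Our main result is the following. Take a triangle $\Delta$ and place in it $n$
non-overlapping circles, choosing both centers and radii so that the total area
is as large as possible. Then the circles touch one another and the sides of
$\Delta$ at exactly $3n$ points, the largest number that planarity permits, and
every uncovered region has three sides. An optimal packing is therefore a
circle packing in the sense of Koebe, Andreev and Thurston.

The question goes back to Malfatti \cite{Ma}, who took $n=3$. He assumed that
each of the best circles touches the other two and two sides of the triangle.
This is not always so \cite{LR}, and in fact it never is \cite{Go,GL}.
Zalgaller and Los' \cite{ZL} showed that the answer is the {\bf greedy
packing}, in which each circle is a largest one that fits in the space left by
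its predecessors. Their proof eliminates a list of tangency patterns, partly by
numerical computation; see also \cite{ABB,Ni,Lo}. Melissen \cite{Me}
conjectured that the greedy packing is optimal for every $n$. To our knowledge,
the conjecture has been open for each $n\ge4$.

Our starting point is the inequality of Parrilo and Peretz \cite{PP}, which
controls the angles in a triple of tangent circles when the radii of two such
triples are added. We add the centers as well. In these coordinates it is a
convex condition for two discs to meet. Consequently, linearizing the
non-overlap conditions can only make them stronger, and a convex objective is
maximized where they determine a vertex. This principle is known in reverse
convex programming \cite{HJ}, and the linearization is used in packing
algorithms \cite{TJ}. Convexity along a family of two circles was used in
\cite{ABB}, and the count of $3n$ contacts against $3n$ variables appears in the
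rigidity theory of disc packings \cite{CG}. Together, these ideas give the
triangulation theorem of Section 2.

In Section 3 we show that an optimal packing also \emph{minimizes} area, over a
convex set determined by its contact graph. In Section 4 we treat $n\le4$. For
three circles only one pattern has to be excluded, namely Malfatti's own. For
four circles there are three, and we exclude them all. We do not prove
Melissen's conjecture in full: for $n\ge5$ we obtain it only for the thin
triangles of Corollary \ref{cor:thin}.

\section{The contacts of an optimal packing}

Throughout, $\Delta$ has inradius $1$. For a side $\sigma$, let $d_\sigma$ be
the signed distance to its line, positive inside $\Delta$. This is an affine
function. A {\bf packing} is a point $P=(c_i,r_i)_{i=1}^n$ of $\R^{3n}$ with
\[
r_i\ge0,\qquad d_\sigma(c_i)\ge r_i,\qquad |c_i-c_j|\ge r_i+r_j\quad(i\ne j).
\]
The packings form a compact set. Let $M_n$ be the maximum of
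$W(P)=\sum r_i^2$ on it, and call $P$ {\bf optimal} if $W(P)=M_n$. An optimal
packing has positive radii, since there is always room for one more small
circle.

Suppose that $P$ has positive radii. A {\bf contact} is a tangency of two
circles, or of a circle and a side. The {\bf contact graph} has the $n$ circles
and the three sides as vertices. It has an edge for each contact and for each
pair of sides. It is a simple plane graph, whose outer face is formed by the
three sides. By Euler's formula it has at most $3n+3$ edges. So there are at
most $3n$ contacts, with equality exactly when all faces are triangles. In that
case we call $P$ {\bf triangulated}.

\begin{theorem}\label{thm:main}
For every triangle and every $n$, each optimal packing is triangulated. It is
also isolated among the packings with the same radii.
\end{theorem}

The proof uses two geometric constructions.

\medskip\noindent
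{\bf (1) The inner polytope.} Let $P$ have positive radii, and put
$\nu_{ij}=(c_j-c_i)/|c_j-c_i|$. For $Q=(c'_i,r'_i)$ define the affine functions
\[
\ell_{ij}(Q)=\langle\nu_{ij},c'_j-c'_i\rangle-r'_i-r'_j\quad(i<j),\qquad
\ell_{i\sigma}(Q)=d_\sigma(c'_i)-r'_i .
\]
Let $\Pi(P)$ be the set on which all these functions, and all the $r'_i$, are
nonnegative. Since
\begin{equation}\label{eq:cs}
\ell_{ij}(Q)\le|c'_i-c'_j|-r'_i-r'_j ,
\end{equation}
$\Pi(P)$ is a convex polytope consisting of packings. It contains $P$. The
constraints active at $P$ are precisely the $\ell_e$ for which $e$ is a
contact. At $P$, the two sides of (\ref{eq:cs}) have the same value and the
same gradient.

\medskip\noindent
{\bf (2) The cells.} Let $P$ be triangulated, and draw the tangent line at each
contact. In each uncovered region these lines pass through one point. For three
circles it is the incenter of the triangle of their centers. For two circles
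and a side it is the midpoint of their contacts with that side. For one circle
and two sides it is a vertex of $\Delta$. The segments from the contacts to
these points cut $\Delta$ into $n$ convex polygons, which we call cells. Each
cell is circumscribed about one circle, and has one edge for each contact of
that circle.

Let $\omega_e>0$ be the length of the edge through the contact $e$. The outer
unit normals of a polygon, weighted by the edge lengths, add up to zero. Hence
\begin{equation}\label{eq:stress}
\sum_{e\ {\rm contact}}\omega_e\,\ell_e(Q)\quad\mbox{does not depend on the centers of }Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_0$ be optimal. In the compact set of packings with the same radii as
$P_0$, let $X$ be the connected component of $P_0$. Choose $P\in X$ maximizing
$\sum|c_i|^2$.

We claim that $P$ is a vertex of $\Pi(P)$. Otherwise $P$ is the midpoint of a
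nondegenerate segment of packings. Since $P$ is optimal and $W$ is strictly
convex in the radii, the radii are constant on this segment. So the segment
lies in $X$. Then $\sum|c_i|^2$ is larger at one of its endpoints than at $P$,
which is impossible. This proves the claim.

It follows that the gradients of the $\ell_e$, with $e$ a contact, span
$\R^{3n}$. In particular $P$ has at least $3n$ contacts, and is triangulated.

Suppose that $P$ is a limit of other packings $P_j$ with the same radii. Let
$v$ be a limit point of $(P_j-P)/|P_j-P|$. Then
$\langle\nabla\ell_e,v\rangle\ge0$ for each contact $e$. The unit vector $v$
moves only the centers, so (\ref{eq:stress}) gives
$\sum\omega_e\langle\nabla\ell_e,v\rangle=0$. Every term must vanish, and
therefore $v=0$, a contradiction. Thus $P$ is isolated, $X=\{P\}$, and $P_0=P$.
\end{proof}

The greedy packing is triangulated as well. The incircle of $\Delta$ leaves
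three gaps, each with three sides. As is classical, the largest circle in such
a gap is the unique circle in it that touches its three sides, and this circle
again leaves three gaps. Let $\A$ be the family of all circles obtained by
repeating the construction, and let $1=g_1\ge g_2\ge\cdots$ be their radii. A
greedy packing consists of $n$ largest members of $\A$. We put
\[
G_n=g_1^2+\cdots+g_n^2\le M_n .
\]
Melissen's conjecture states that $M_n=G_n$.

To an angle $\theta$ of $\Delta$ we attach the parameter
$\xi=\tan\frac{\pi-\theta}4\in(0,1)$. Then
\[
\cot\frac\theta2=k(\xi):=\frac{2\xi}{1-\xi^2}.
\]
The radii of two tangent circles inscribed in this angle have ratio $\xi^2$. So
$\A$ contains a chain of circles of radii $\xi^2,\xi^4,\xi^6,\dots$ running
into the corner.

\begin{corollary}\label{cor:thin}
If $g_n\ge(3-\sqrt3)/2$, then $M_n=G_n$. In particular, for every $n\ge2$ the
greedy packing is optimal in each triangle with an angle of at most
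$25^\circ/(n-1)$.
\end{corollary}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $P$ be optimal. If
some radius is at most $g_n$, then $M_n\le M_{n-1}+g_n^2=G_n$. So suppose that
all radii exceed $(3-\sqrt3)/2$.

Consider three mutually tangent circles in $\Delta$, of radii $a\le b\le c$.
Their centers span a triangle of inradius $\sqrt{abc/(a+b+c)}\ge a/\sqrt3$.
This triangle lies in an inner parallel triangle of $\Delta$ of inradius $1-a$.
Hence $a\le(3-\sqrt3)/2$, and $P$ contains no such triple.

A cycle of circles in the contact graph would enclose a face formed by three
circles. So there is no such cycle, and there are at most $n-1$ contacts between
circles. At least $2n+1$ contacts are therefore with sides. Only the incircle
touches all three sides. It follows that $P$ contains the incircle, that every
other circle touches two sides, and that the circles form a tree. Thus $P$
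consists of the incircle and initial parts of the corner chains, and
$W(P)\le G_n$.

Finally, if $\theta\le25^\circ/(n-1)$, then
\[
-\log g_n\le(n-1)\log\frac{1+\sin(\theta/2)}{1-\sin(\theta/2)}
\le2(n-1)\tan\frac\theta2\le2\tan12.5^\circ<0.45<-\log\frac{3-\sqrt3}2 .
\]
\end{proof}

\section{Covers and sums of squares}

Let $\mathcal T_n$ be the set of simple plane triangulations with $n$ inner
vertices, whose three outer vertices are labeled by the sides of $\Delta$.
Tutte \cite{Tu} showed that, up to isomorphism,
\begin{equation}\label{eq:tutte}
|\mathcal T_n|=\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}=O\big((256/27)^n\big).
\end{equation}
Schramm's convex packing theorem \cite{S1} contains the following statement.
For each $T\in\mathcal T_n$ there are discs in $\Delta$ with disjoint
interiors, one for each inner vertex and with points allowed as discs, such that
the discs or sides at the two ends of each edge of $T$ touch.

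We now reverse the packing inequalities along the edges of $T$ and drop the
others. A {\bf $T$-cover} is a point $Q=(c'_i,r'_i)$, with all $r'_i\ge0$, such
that
\[
|c'_i-c'_j|\le r'_i+r'_j\quad\mbox{for each edge }ij,\qquad
d_\sigma(c'_i)\le r'_i\quad\mbox{for each edge }i\sigma .
\]
Let $\mu(T)$ be the infimum of $W$ over the $T$-covers. Finding it is a
second-order cone program of size $O(n)$. It resembles the extremal length
problem used in \cite{S2} to construct tilings by squares.

\begin{theorem}\label{thm:dual}
Let $P=(c_i,r_i)$ be optimal, with contact graph $T_P$. There are numbers
$\lambda_e\ge0$ such that, for all $Q=(c'_i,r'_i)\in\R^{3n}$,
\begin{equation}\label{eq:sos}
W(Q)-W(P)=\sum_i(r'_i-r_i)^2-\sum_{e\ {\rm contact}}\lambda_e\,\ell_e(Q).
\end{equation}
Consequently $W(Q)\ge W(P)+\sum(r'_i-r_i)^2$ for every $T_P$-cover $Q$. There
are finitely many optimal packings, and
\[
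M_n=\max_{T\in\mathcal T_n}\mu(T).
\]
\end{theorem}

\begin{proof}
The point $P$ maximizes $W$ on the polytope $\Pi(P)$. By Farkas' lemma there are
$\lambda_e\ge0$ with $\nabla W(P)=-\sum\lambda_e\nabla\ell_e$, the sum being over
the contacts. This says that $2\sum r_i(r'_i-r_i)=-\sum\lambda_e\ell_e(Q)$,
which is (\ref{eq:sos}).

For a $T_P$-cover we have $\ell_e(Q)\le0$ at each contact $e$, by (\ref{eq:cs})
and the definition. This gives the stated inequality. Since $P$ is itself a
$T_P$-cover, $\mu(T_P)=M_n$. The inequality also shows that $T_P$ determines the
radii of $P$. For given optimal radii the packings form a compact set, which is
discrete by Theorem \ref{thm:main}. This proves finiteness.

For any $T$, the discs provided by Schramm's theorem form a $T$-cover. They lie
in $\Delta$ and do not overlap, so $\mu(T)\le M_n$.
\end{proof}

\begin{example}\rm
Let $n=1$, so that $P$ is the incircle. Take for $\lambda_\sigma$ the length of
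$\sigma$ divided by the semiperimeter. Then $\sum\lambda_\sigma=2$ and
$\sum\lambda_\sigma d_\sigma\equiv2$, and (\ref{eq:sos}) reads
\[
r^2-1=(r-1)^2+\sum_\sigma\lambda_\sigma\,(r-d_\sigma(c)).
\]
So the largest disc inside $\Delta$ is also the smallest disc that meets its
three sides.
\end{example}

\section{Reducing four circles to inequalities in one variable}

\begin{theorem}\label{thm:four}
For $n\le4$ and every triangle, the optimal packings are exactly the greedy
packings.
\end{theorem}

\noindent{\bf Proof.}
Call a triangulation \emph{stacked} if it is obtained from the outer triangle
by repeatedly inserting a vertex of degree three in an inner face. A packing
with a stacked contact graph consists of members of $\A$. If it is optimal, it
is therefore greedy.

Stacked triangulations correspond to ternary trees, so there are
$\binom{3n}{n}/(2n+1)$ of them. For $n=1,2,3,4$ this gives $1,3,12,55$, whereas
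(\ref{eq:tutte}) gives $1,3,13,68$. The one remaining graph for $n=3$ is that of
the three Malfatti circles. The thirteen remaining graphs for $n=4$ are of three
kinds.

\medskip\noindent
{\bf (I)} The Malfatti circles, and a fourth circle in one of their gaps (seven
graphs).

\smallskip\noindent
{\bf (II)} The incircle, and three mutually tangent circles in one corner gap,
each touching two sides of that gap (three graphs).

\smallskip\noindent
{\bf (III)} A chain of three circles along one side, whose end circles are
inscribed in the two corners, and a circle inscribed in the third corner which
touches all three (three graphs).

\medskip
By Theorem \ref{thm:main}, it suffices to show that $W<G_n$ in each of these
cases and for the Malfatti circles. We do this in four lemmas, and then return
to the proof.

Let $x\ge y\ge z$ be the parameters of the angles of $\Delta$. Their
arctangents add up to $\pi/2$, so
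\[
xy+yz+zx=1,\qquad z\le1/\sqrt3\le x<1 .
\]
We shall use the convex decreasing function
\[
\eta(\xi)=\sqrt{1+\xi^2}-\xi=\tan\Big(\frac\pi4-\frac12\arctan\xi\Big).
\]
It satisfies $2\xi\eta(\xi)=1-\eta(\xi)^2$, so $\xi\eta(\xi)$ is increasing.
Since the tangent is increasing and convex, $z\le\eta(x)\le(y+z)/2$. The corner
chains give
\begin{equation}\label{eq:greedy}
G_3\ge1+x^4+y^4,\qquad G_4\ge1+x^4+y^4+\max(z^4,x^8),\qquad
G_4\ge1+x^4+x^8+x^{12}.
\end{equation}
Decimal bounds below are rounded in the direction of the stated inequality.

\begin{lemma}\label{lem:I}
The Malfatti circles have $W<G_3$, and a packing of kind {\rm(I)} has $W<G_4$.
\end{lemma}

\begin{proof}
In our parameters, the classical formulas for the Malfatti radii are
\[
m_1=\frac{(1+x)^2}K,\quad m_2=\frac{(1+y)^2}K,\quad m_3=\frac{(1+z)^2}K,
\qquad K=(1+x)(1+y)(1+z).
\]
They solve $k(x)(1-m_1)+k(y)(1-m_2)=2\sqrt{m_1m_2}$ and the two similar
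equations. A circle in a corner gap has radius at most $m_1x^2$. A circle in
any other gap has radius at most $m_1/4<m_1x^2$, by Descartes' circle formula.

We first eliminate $y$ and $z$. Since $yz\le1/3$ and
$(1+y)(1+z)\ge(1+\sqrt{yz})^2$,
\[
m_1=1-(1-x)\Big(1-\frac{yz}{(1+y)(1+z)}\Big)\le m(x):=1-\frac{\sqrt3}2(1-x).
\]
Put $h=(y+z)/2$ and $d=y-z$. Then
\[
m_2^2+m_3^2=\frac2{(1+x)^2}+(m_2-m_3)^2,\qquad m_2-m_3=\frac{(2+2h)d}K .
\]
We have $x+y+z\ge\sqrt3$, and hence
$K=4-(1-x)(1-y)(1-z)\ge4-(1-1/\sqrt3)^3>3.9$. Also $h\ge\eta(x)>0.414$. So
$(m_2-m_3)^2\le3.5\,h^2d^2$. If $x\le0.72$, then $h>1/2$, and we may replace
$3.5$ by $3$. On the other hand, expanding $(h\pm d/2)^4$ and using
$2h^3d+hd^3/2\ge2h^2d^2$ gives
\[
y^4\ge h^4+3.5\,h^2d^2,\qquad y^4+z^4\ge2h^4+3h^2d^2 .
\]
Define
\[
f_3(x)=\frac2{(1+x)^2}-(1-m(x)^2),\qquad
f_4(x)=\frac2{(1+x)^2}-(1-m(x)^2)(1+x^4).
\]
By (\ref{eq:greedy}) it remains to prove, with $\eta=\eta(x)$,
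\[
f_3<x^4+\eta^4,\qquad f_4<2\eta^4\ \ (x\le0.72),\qquad
f_4<\eta^4+x^8\ \ (x\ge0.72).
\]
The function $f_3$ is convex. So is $f_4$ on $[1/\sqrt3,1]$. Indeed, there
$m\ge0.633$, and the second derivative of $(1-m^2)(1+x^4)$ is
\[
-\tfrac32(1+x^4)+x^2\big(12(1-m^2)-8\sqrt3\,mx\big)\le-3x^2+2.2\,x^2<0 .
\]
Hence both functions lie below the chords through the following values.
\[
\begin{array}{c|ccccc}
x&1/\sqrt3&0.7&0.72&0.8&1\\ \hline
f_3\le&0.206& & &0.301&0.5\\
f_4\le&0.140&0.132&0.136&0.172&0.5
\end{array}
\]
The middle inequality follows from $2\eta(0.7)^4>0.146$ and
$2\eta(0.72)^4>0.137$. In the other two the right-hand sides are convex. Their
tangent lines at the left endpoints give
\[
\begin{array}{ll}
x^4+\eta^4\ge0.222+0.38\,(x-1/\sqrt3)&\mbox{on }[1/\sqrt3,\,0.8],\\
x^4+\eta^4\ge0.46+1.8\,(x-0.8)&\mbox{on }[0.8,\,1],\\
\eta^4+x^8\ge0.141+0.57\,(x-0.72)&\mbox{on }[0.72,\,0.8],\\
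\eta^4+x^8\ge0.221+1.5\,(x-0.8)&\mbox{on }[0.8,\,1].
\end{array}
\]
Each of these lines is strictly above the corresponding chord at both
endpoints.
\end{proof}

\begin{lemma}\label{lem:II}
A packing of kind {\rm(II)} is not optimal.
\end{lemma}

\begin{proof}
Suppose that it is optimal, and let $\xi$ be the parameter of the corner.
Reflecting the three small circles in the bisector gives a packing with the same
graph and the same area. By Theorem \ref{thm:dual}, the two circles that touch
the incircle have equal radii. Call this radius $a$, and the third radius $b$.
Put $t=(1-\xi)/(1+\xi)=\tan(\theta/4)$. Measuring along a side from the vertex,
\[
\frac at+2\sqrt a=k(\xi),\qquad k(\xi)\,b+2\sqrt{ab}=\frac at .
\]
The positive solution is
\[
\sqrt a=\frac{\xi\,\psi(\xi)}{1+\xi},\qquad \sqrt b=\frac{\xi\,\psi(\xi)^2}2,
\qquad\mbox{where}\quad\psi(\xi)=1+\frac\xi{1+\sqrt{1+\xi^2}} .
\]
Both radii increase with $\xi$. Hence $W\le1+x^4(p(x)+q(x))$, where
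\[
p(x)=2\Big(\frac{\psi(x)}{1+x}\Big)^4,\qquad q(x)=\frac{\psi(x)^8}{16}.
\]
Since $\psi\ge1$ and $0<\psi'\le1/2$, the function $p$ decreases and $q$
increases. From (\ref{eq:greedy}) and $y^4+x^8\ge2x^4\eta(x)^2$ we get
\[
(G_4-1)/x^4\ge1+\max\big(2\eta(x)^2,\ x^4+x^8\big).
\]
Evaluating each monotone term at the appropriate endpoint gives
\[
\begin{array}{c|ccc}
x&[1/\sqrt3,\,0.75]&[0.75,\,0.84]&[0.84,\,1]\\ \hline
p+q\le&0.836+0.625&0.674+0.751&0.674+1\\
(G_4-1)/x^4\ge&1.5&1.434&1.745
\end{array}
\]
Thus $W<G_4$, a contradiction.
\end{proof}

For kind (III) we do not compute the radii. We estimate the areas of the cells
instead, in the manner of Fejes T\'oth \cite{FT}. Let $\rho_1,\rho_2,\rho_3$ be
the radii of the circles in the corners, and $s$ the fourth radius. Let
$\theta_i$ be the angles at these corners, $\xi_i$ their parameters, and
$k_i=k(\xi_i)$. The area and the semiperimeter of $\Delta$ are both equal to
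$S=k_1+k_2+k_3$.

A polygon with exterior angles $\varphi_j$, circumscribed about a circle of
radius $r$, has area $r^2\sum\tan(\varphi_j/2)$. The cell in corner $i$ has one
exterior angle equal to $\pi-\theta_i$. One corner cell is a pentagon, and the
other three cells are quadrilaterals. So Jensen's inequality gives
\begin{equation}\label{eq:area}
S\ge4s^2+\sum_i(k_i+\gamma_i)\rho_i^2,
\end{equation}
where $\gamma_i=4\tan\frac{\pi+\theta_i}8=4\eta(\xi_i)$ for the pentagon, and
$\gamma_i=3\tan\frac{\pi+\theta_i}6\ge4\eta(\xi_i)$ for the other two corners.

\begin{lemma}\label{lem:IIIa}
If $x\ge0.8$ or $y\ge0.76$, a packing of kind {\rm(III)} has $W<G_4$.
\end{lemma}

\begin{proof}
Each corner circle $i$ touches another corner circle $j$. Along their common
side, $k_i(1-\rho_i)+k_j(1-\rho_j)=2\sqrt{\rho_i\rho_j}$. No radius exceeds $1$,
so $k_i(1-\rho_i)\le2\sqrt{\rho_i}$, which means $\rho_i\ge\xi_i^2$. By
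(\ref{eq:area}),
\[
W\le\sum_i\Big(\frac{k_i}4(1-\rho_i^2)+(1-\eta(\xi_i))\rho_i^2\Big).
\]
The $i$th term is affine in $\rho_i^2\in[\xi_i^4,1]$. It is therefore at most
$U(\xi_i)$, where
\[
U(\xi)=\max\big(\xi^4+J(\xi),\ 1-\eta(\xi)\big),\qquad
J(\xi)=\tfrac12\big(\xi+\xi^3\eta(\xi)^2\big).
\]
The first entry attains the maximum exactly when $k(\xi)\ge4(1-\eta(\xi))$. Now
$k(\xi)/\xi$ increases and $(1-\eta(\xi))/\xi$ decreases. Evaluating at $0.5$
and $0.6$, we see that this condition fails for $\xi\le0.5$ and holds for
$\xi\ge0.6$. Here $x\ge0.76$ and $z\le\eta(0.76)<0.5$. By (\ref{eq:greedy}), it
suffices to prove
\begin{equation}\label{eq:thin}
J(x)+U(y)-y^4<\eta(z)+x^8 .
\end{equation}

Suppose first that $U(y)>y^4+J(y)$. Then $y<0.6$, so $x\ge0.8$ and
$\eta(z)\ge\eta(\eta(0.8))>0.628$. The function $1-\eta(y)-y^4$ is concave, and
its tangent at $0.5$ bounds it by $0.325$ for $y<0.6$. Since
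$x\eta(x)\le\sqrt2-1$, we also have $J(x)-x^8\le0.586\,x-x^8\le0.302$. This
proves (\ref{eq:thin}).

Now suppose that $U(y)=y^4+J(y)$, so that $y>0.5$. Because $\log\tan$ is concave
on $(0,\pi/4)$,
\[
\eta(z)=\tan\frac{\arctan x+\arctan y}2\ge\sqrt{xy}.
\]
As $\xi^3\eta(\xi)^2$ increases, (\ref{eq:thin}) follows from
\[
\tfrac12\big(\sqrt x-\sqrt y\big)^2<x^3\big(x^5-\eta(x)^2\big).
\]
The right side increases for $x\ge0.76$. If $x\ge0.8$, the left side is less
than $0.043$ and the right side exceeds $0.049$. Otherwise
$0.76\le y\le x<0.8$. Then the left side is less than $0.0003$ and the right
side exceeds $0.003$.
\end{proof}

\begin{lemma}\label{lem:IIIb}
If $x\le0.8$ and $y\le0.76$, a packing of kind {\rm(III)} has $W<G_4$.
\end{lemma}

\begin{proof}
Put $H_i=5.5$ for the pentagonal corner and $H_i=4.4$ for the other two. We
first show that
\begin{equation}\label{eq:H}
k_i+\gamma_i-3\ge\frac{(k_i+1)^2}{k_i+H_i}.
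\end{equation}
Drop the index and put $\alpha=\theta/2$. The difference of the two sides is
\[
D(\alpha)=\gamma+H-5-\frac{(H-1)^2\sin\alpha}{\cos\alpha+H\sin\alpha}.
\]
If $\alpha\ge75^\circ$, then $\gamma>3.5$ and $D\ge\gamma-3-1/H>0$. On
$[0,75^\circ]$ the derivative
\[
D'(\alpha)=\gamma'(\alpha)-\frac{(H-1)^2}{(\cos\alpha+H\sin\alpha)^2}
\]
is increasing, because $\gamma$ is convex and $\tan\alpha<H$. Take
$\alpha_0=34^\circ$ if $H=5.5$, and $\alpha_0=24^\circ$ if $H=4.4$. In both
cases
\[
D'(\alpha_0-1^\circ)<0<D'(\alpha_0)<0.04,\qquad D(\alpha_0)>0.003 .
\]
Hence $D\ge0.003-0.04\,\pi/180>0$, and (\ref{eq:H}) is proved.

Next we measure the perimeter. It consists of two segments of length
$k_i\rho_i$ at each corner, and four segments of the form $2\sqrt{rr'}\le r+r'$
between consecutive circles. So $S\le s+\sum(k_i+1)\rho_i$. By the
Cauchy--Schwarz inequality, (\ref{eq:area}) and (\ref{eq:H}),
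\[
S^2\le\Big(s^2+\sum_i(k_i+\gamma_i-3)\rho_i^2\Big)
\Big(1+\sum_i\frac{(k_i+1)^2}{k_i+\gamma_i-3}\Big)\le(S-3W)(S+15.3).
\]
Therefore
\[
W\le\frac{5.1\,S}{S+15.3}\le
\big(\sqrt{5.1}-\sqrt{0.176\cdot15.3}\big)^2+0.176\,S<0.3812+0.176\,S .
\]

This bound separates the three variables. Define
\[
E(\xi)=0.176\,k(\xi)-\xi^4-0.416\,\xi+0.12\,\xi^2+0.006 .
\]
With $u=x+y+z$ we have $x^2+y^2+z^2=u^2-2$, and
$0.416\,u-0.12\,(u^2-2)\le0.6006$ for all real $u$. It follows that
\[
W<0.964+x^4+y^4+z^4+E(x)+E(y)+E(z).
\]
By (\ref{eq:greedy}), it is enough to prove
\begin{equation}\label{eq:E}
E(x)+E(y)+E(z)\le0.036+\max(0,\,x^8-z^4).
\end{equation}
The power series of $k$ gives $k''\ge12\xi+40\xi^3+84\xi^5$. Applying the
arithmetic--geometric mean inequality to the first two terms,
\[
E''(\xi)\ge14\,\xi^5-4.3\,\xi^2+0.24\ge-0.4 .
\]
So on an interval of length $\delta$, the function $E$ exceeds the larger of its
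endpoint values by at most $0.05\,\delta^2$. This gives the last row of Table
\ref{tab:E} from the row above it.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$\xi$&0.2&0.3&0.4&0.5&0.6&0.66&0.7&0.72&0.76&0.8\\ \hline
$10^4E(\xi)\le$&0&0&9&2&0&56&167&262&589&1227\\
$10^4\max_{[0.2,\,\xi]}E\le$& & & & &14&58&168&263&590&
\end{tabular}
\end{center}
\caption{Upper bounds for $E$.}\label{tab:E}
\end{table}

The number $z=(1-xy)/(x+y)$ decreases in both $x$ and $y$. It lies in
$[0.2,0.6]$, so $E(z)\le0.0014$. We distinguish three ranges of $x$.

If $x\le0.7$, the left side of (\ref{eq:E}) is at most $0.035$.

Let $0.7\le x\le0.72$. If $y\le0.66$, the left side is at most $0.0335$.
Otherwise $z<0.4$. Then the left side is at most $0.054$, and the right side is
at least $0.068$.

Finally, let $0.72\le x\le0.8$. The function $x^8-E(x)$ is at least $0.04505$ at
the points $0.72$, $0.76$ and $0.8$, and its second derivative is at most
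$15.1$. So it is at least $0.042$ throughout. It remains to check that
$E(y)+E(z)+z^4\le0.078$, which follows from
\[
\begin{array}{c|ccc}
y&\le0.6&[0.6,\,0.72]&[0.72,\,0.76]\\ \hline
z\le&\eta(0.72)&0.431&0.335\\
E(y)+E(z)+z^4\le&0.072&0.063&0.074
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four} (continued)]
Lemmas \ref{lem:I}--\ref{lem:IIIb} exclude every triangulation with $n\le4$ that
is not stacked. So every optimal packing is greedy, and $M_n=G_n$.
\end{proof}

\medskip
The argument of Section 2 gives more than was needed here. Theorem
\ref{thm:main} holds, with the same proof, for any objective $\sum\phi(r_i)$ in
which $\phi$ is continuous, increasing and strictly convex. Now let $\phi$ be
merely convex, continuous and strictly increasing, and let the container be any
convex $N$-gon. An extreme point $P$ of the convex hull of the maximizers is
still a vertex of $\Pi(P)$. By Euler's formula, some optimal packing therefore
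has between $3n$ and $3n+N-3$ contacts. For instance, the largest sum of radii of
$n$ circles in a square is attained by a packing with $3n$ or $3n+1$ contacts.
This agrees with the $78$ contacts reported in \cite{Ag} for the best known
packing of $26$ circles.

\begin{thebibliography}{99}

\bibitem{Ag} A. Agarwal, A power-diagram upper bound for twenty-six
variable-radius disks in a square, arXiv:2610.13962.

\bibitem{ABB} M. Andreatta, A. Bezdek and J. P. Boro\'nski, The problem of
Malfatti: two centuries of debate, {\em Math. Intelligencer} 33 (2011), 72--76.

\bibitem{CG} R. Connelly and S. J. Gortler, Packing disks by flipping and
flowing, {\em Discrete Comput. Geom.} 66 (2021), 1262--1285.

\bibitem{FT} L. Fejes T\'oth, {\em Lagerungen in der Ebene, auf der Kugel und
im Raum}, Springer, 1953.

\bibitem{GL} H. Gabai and E. Liban, On Goldberg's inequality associated with
the Malfatti problem, {\em Math. Mag.} 41 (1968), 251--252.

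\bibitem{Go} M. Goldberg, On the original Malfatti problem, {\em Math. Mag.}
40 (1967), 241--247.

\bibitem{HJ} R. J. Hillestad and S. E. Jacobsen, Reverse convex programming,
{\em Appl. Math. Optim.} 6 (1980), 63--78.

\bibitem{LR} H. Lob and H. W. Richmond, On the solutions of Malfatti's problem
for a triangle, {\em Proc. London Math. Soc.} (2) 30 (1930), 287--304.

\bibitem{Lo} G. Lombardi, Proving the solution of Malfatti's marble problem,
{\em Rend. Circ. Mat. Palermo} (2) 72 (2023), 1751--1782.

\bibitem{Ma} G. Malfatti, Memoria sopra un problema stereotomico, {\em Mem.
Mat. Fis. Soc. Ital. Sci.} 10 (1803), 235--244.

\bibitem{Me} H. Melissen, {\em Packing and covering with circles}, Ph.D.
thesis, Utrecht University, 1997.

\bibitem{Ni} U. Ninjbat, On Malfatti's marble problem, {\em Arnold Math. J.} 2
(2016), 309--327.

\bibitem{PP} P. A. Parrilo and R. Peretz, A geometric inequality for circle
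packings, arXiv preprint, May 2002.

\bibitem{S1} O. Schramm, {\em Combinatorically prescribed packings and
applications to conformal and quasiconformal maps}, arXiv:0709.0710.

\bibitem{S2} O. Schramm, Square tilings with prescribed combinatorics, {\em
Israel J. Math.} 84 (1993), 97--118.

\bibitem{TJ} S. Torquato and Y. Jiao, Robust algorithm to generate a diverse
class of dense disordered and ordered sphere packings via linear programming,
{\em Phys. Rev. E} 82 (2010), 061302.

\bibitem{Tu} W. T. Tutte, A census of planar triangulations, {\em Canad. J.
Math.} 14 (1962), 21--38.

\end{thebibliography}
\end{document}
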